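\documentclass[12pt]{article}
\usepackage[a4paper, left=2.5cm, right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\relint}{relint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the central limit theorem\\ for random boundary polytopes}
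\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reitzner and Sonnleitner proved that, for $d\ge 4$ and $1\le k\le d-1$, the number of $k$-faces of the convex hull of $n$ random points on the boundary of a smooth convex body in $\R^d$ has variance of order $n$ and satisfies a Berry--Esseen bound of order $n^{-1/2}$. We give a simpler proof. The change in the number of faces caused by a new vertex depends only on the points which span its vertex figure, and under stereographic projection this figure is the convex hull of a heavy-tailed sample. Both results follow from elementary estimates for that sample, combined with the Cauchy--Schwarz inequality and a general normal approximation bound.

\medskip
\noindent{\bf Keywords}. random polytope, vertex figure, stereographic projection, variance lower bound, Berry--Esseen bound\\
{\bf MSC 2020}. Primary: 52A22; Secondary: 60D05, 60F05.
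\end{abstract}

\section{Introduction and main results}

Fix a convex body $K\subset\R^d$ of class $\cC^2_+$, so that $\bd K$ is twice continuously differentiable and has positive Gaussian curvature. Let $X_1,X_2,\dots$ be independent points whose law $\mu$ is the normalized surface measure on $\bd K$. This paper concerns the number $f_k(P_n)$ of $k$-faces of the convex hull $P_n=[X_1,\dots,X_n]$.

For points taken from the interior of $K$, the study of face numbers goes back to R\'enyi and Sulanke \cite{RS63}, and variance bounds and central limit theorems can be found in \cite{Re05,LSY}. On the boundary every sample point is a vertex, and for $d\le 3$ this determines all face numbers almost surely. For $d\ge4$ the expectations grow linearly, and for the ball they are known exactly \cite{KTZ}. A linear upper bound on the variance follows from \cite{Re03}. The fluctuations were settled by Reitzner and Sonnleitner \cite{RS}, to whom we refer for the history of the problem. The three theorems below are theirs; the only difference is that our argument also covers small values of $n$ and $t$.

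Throughout, $d\ge 4$ and $k\in\{1,\dots,d-1\}$. The letters $c,C$ stand for positive constants which depend only on $K$ and need not be the same at each occurrence. Further dependence is shown by a subscript.

\begin{theorem}\label{thm:var}
For all $n\ge d+2$,
\[
cn\le \V f_k(P_n)\le Cn .
\]
\end{theorem}

Let $Z$ be a standard Gaussian variable, and write $d_K(\xi,Z)=\sup_{s\in\R}|\P(\xi\le s)-\P(Z\le s)|$.

\begin{theorem}\label{thm:CLT}
For all $n\ge d+2$,
\[
d_K\Big(\frac{f_k(P_n)-\E f_k(P_n)}{\sqrt{\V f_k(P_n)}},Z\Big)\le \frac{C}{\sqrt n}.
\]
\end{theorem}

The proof in \cite{RS} has two separate geometric parts. For the variance, $\bd K$ is packed with $n$ caps, a configuration is transferred to each cap from the osculating paraboloid, and different caps are shown to contribute independently after conditioning. For the central limit theorem, $f_k(P_n)$ is split into scores. A radius of stabilization and the area of thin annuli are then estimated, so that the theory of Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} applies.

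None of these steps is needed here. We add one point $x\in\bd K$ and project the sample stereographically from $x$. The convex hull of the image is the vertex figure at $x$, and points which project into it do not affect the increment of $f_k$ caused by $x$ (Lemma~\ref{lem:local}). The projected points have a density comparable to $(1+|z|)^{-2(d-1)}$ on all of $\R^{d-1}$, so no local approximation of $\bd K$ is required. It follows quickly that resampling one point changes $f_k(P_n)$ with probability at least $c$, and that two points interact with probability at most $C/n$. The Cauchy--Schwarz inequality turns these estimates into the variance lower bound. The same estimates give Theorem~\ref{thm:CLT} through an inequality of Lachi\`eze-Rey and Peccati \cite{LRP} for arbitrary symmetric functions of independent variables. That inequality also underlies \cite{LSY}, and hence the original proof. The only geometric theorem we quote is Blaschke's rolling theorem.

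\begin{remark}
Several ingredients have appeared before. From \cite{RS} we take the comparison of two types of polytopes with $d+2$ vertices, the rolling balls, and the use of a union bound over orthants. For the ball, the vertex figure was identified as a beta$'$ polytope by Kabluchko and Th\"ale \cite{KT}, in the dual language of Voronoi cells. Inequality \eqref{eq:reverse} is a product space analogue of the reverse Poincar\'e inequality of Schulte and Trapp \cite{ST}; for a Cauchy--Schwarz proof in another setting see \cite[Theorem~9.2]{LPi}. The principle that a non-degenerate increment forces linear variance goes back at least to Penrose and Yukich \cite{PY}. The bound of \cite{LRP} was applied to the volume and the intrinsic volumes of boundary polytopes in \cite{Th,TW}, and our use of H\"older's inequality in estimating its terms follows \cite{LSY}. Abrosimov and Ogarko \cite{AO} also work with increments rather than scores, for the hyperbolic volume of random polytopes inscribed in a sphere.
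\end{remark}

\begin{remark}
Smoothness enters only through the inclusions \eqref{eq:roll}, and the law of the points only through Lemma~\ref{lem:density}. The proofs therefore apply to every convex body satisfying \eqref{eq:roll} and to every measurable density on $\bd K$ bounded away from zero and infinity.
\end{remark}

The Poisson model needs no additional geometry.

\begin{theorem}\label{thm:poisson}
Let $N$ be Poisson distributed with mean $t\ge1$ and independent of $X_1,X_2,\dots$. Then
\[
ct\le \V f_k(P_N)\le Ct
\qquad\text{and}\qquad
d_K\Big(\frac{f_k(P_N)-\E f_k(P_N)}{\sqrt{\V f_k(P_N)}},Z\Big)\le \frac{C}{\sqrt t}.
\]
\end{theorem}

Section~\ref{sec:prelim} provides the geometric facts. Theorems~\ref{thm:var}, \ref{thm:CLT} and \ref{thm:poisson} are the subject of Sections~\ref{sec:var}, \ref{sec:clt} and \ref{sec:poisson}, respectively.

\section{Background material}\label{sec:prelim}

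We abbreviate $m=d-1$ and $\cX_n=\{X_1,\dots,X_n\}$. For a finite set $\cX$ put $f(\cX)=f_k([\cX])$ and
\[
D_xf(\cX)=f(\cX\cup\{x\})-f(\cX),\qquad
D^2_{x,y}f(\cX)=D_xf(\cX\cup\{y\})-D_xf(\cX).
\]

\subsection{Polytopes with few vertices}

A finite set in $\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. An affine function \emph{exposes} a proper subset $S$ of $\cX$ if it vanishes on $S$ and is positive on $\cX\setminus S$. If $\cX$ is in general position and $|\cX|\ge d+1$, then $[\cX]$ is simplicial and $f(\cX)$ is the number of exposed subsets of size $k+1$. This number does not change under small perturbations of $\cX$.

We recall the classical count for $d+2$ points \cite[Section~6.1]{Gr}. Let $\cY$ consist of $d+2$ points in general position, and suppose that $\cY=\cA\cup\cB$ is a partition with
\begin{equation}\label{eq:radon}
\relint[\cA]\cap\relint[\cB]\ne\emptyset,\qquad |\cA|=j .
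\end{equation}
A common point gives weights $\lambda_y>0$ such that $\sum_{y\in\cA}\lambda_y\ell(y)=\sum_{y\in\cB}\lambda_y\ell(y)$ for every affine function $\ell$. By a dimension count, this is the only constraint on the values of $\ell$ on $\cY$. So a proper subset is exposed exactly when its complement meets both $\cA$ and $\cB$. Counting complements gives
\[
f(\cY)=\varphi_j:=\binom{d+2}{d+1-k}-\binom{j}{d+1-k}-\binom{d+2-j}{d+1-k}.
\]
By Pascal's rule and the assumptions $d\ge4$ and $1\le k\le d-1$,
\begin{equation}\label{eq:gap}
\varphi_3-\varphi_2=\binom{d-1}{d-k}-\binom{2}{d-k}>0 .
\end{equation}

\subsection{Stereographic projection of smooth convex bodies}

Let $u_x$ be the outer unit normal at $x\in\bd K$, and let $B(x,s)$ be the closed ball with center $x$ and radius $s$. By Blaschke's rolling theorem \cite[Corollary~3.2.13]{Sch} there are $0<r\le R$ such that
\begin{equation}\label{eq:roll}
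B(x-ru_x,r)\subset K\subset B(x-Ru_x,R)\qquad\text{for all }x\in\bd K .
\end{equation}
In terms of the depth $h_x(y)=\langle x-y,u_x\rangle$, this yields
\begin{equation}\label{eq:depth}
2r\,h_x(y)\le |x-y|^2\le 2R\,h_x(y),\qquad x,y\in\bd K .
\end{equation}
Every boundary point of $K$ is extreme, and hyperplanes are $\mu$-null. Hence $\cX_n$, together with at most three fixed points of $\bd K$, is almost surely in general position.

For $x\in\bd K$ identify $u_x^\perp$ isometrically with $\R^m$, and define on the half-space $\{h_x>0\}$
\[
\pi_x(y)=\frac{y-x}{h_x(y)}+u_x\in\R^m .
\]
The fibres of $\pi_x$ are the open rays from $x$. Being a central projection, $\pi_x$ preserves convex hulls of finite sets and their relative interiors. Each of the rays enters the inner ball in \eqref{eq:roll}, so it leaves $K$ at exactly one point. For $y\in\bd K\setminus\{x\}$ and $z=\pi_x(y)$ we have $|x-y|^2=h_x(y)^2(1+|z|^2)$, and \eqref{eq:depth} becomes
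\begin{equation}\label{eq:z}
2r\le h_x(y)\,(1+|z|^2)=|x-y|\sqrt{1+|z|^2}\le 2R .
\end{equation}
Thus $\pi_x\colon\bd K\setminus\{x\}\to\R^m$ is a proper continuous bijection, and hence a homeomorphism.

\begin{lemma}\label{lem:density}
For every $x\in\bd K$, the density of $\pi_x(X_1)$ lies between $c(1+|z|)^{-2m}$ and $C(1+|z|)^{-2m}$. Moreover, for all $s,\lambda>0$,
\begin{equation}\label{eq:int}
\mu(B(x,s))\le Cs^m
\qquad\text{and}\qquad
\int e^{-\lambda|x-y|^m}\,\mu(\dd y)\le \frac{C}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
For a Borel set $U\subset\bd K\setminus\{x\}$ we compute the volume of $\bigcup_{y\in U}[x,y]$ twice, as a cone over $U$ and in the coordinates $(z,h)\mapsto x+h(z-u_x)$. Writing $y(z)$ for the boundary point with image $z$, and $\cH^m$ for surface measure, we get
\[
\frac1d\int_U h_y(x)\,\cH^{m}(\dd y)=\frac1d\int_{\pi_x(U)}h_x(y(z))^d\,\dd z .
\]
So the image of $\cH^m$ has density $h_x(y)^d/h_y(x)$, where $y=y(z)$. By \eqref{eq:depth} this is comparable to $|x-y|^{2m}$, and by \eqref{eq:z} to $(1+|z|)^{-2m}$.

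If $|x-y|\le s$, then $1+|z|\ge 2r/s$. Integrating the density over this region gives the first bound in \eqref{eq:int}. The second follows, since the integral equals $\int_0^\infty e^{-u}\mu(B(x,(u/\lambda)^{1/m}))\,\dd u$.
\end{proof}

\subsection{Vertex figures}

For a finite set $\cX\subset\bd K\setminus\{x\}$, the polytope
\[
Q_x(\cX)=[\pi_x(\cX)]\subset\R^m
\]
is the vertex figure of $[\cX,x]$ at $x$. We denote its number of vertices by $v_x(\cX)$.

\begin{lemma}\label{lem:local}
Let $\cX\subset\bd K$ be finite with $|\cX|\ge d+1$, and let $x,y\in\bd K\setminus\cX$ be distinct points such that $\cX\cup\{x,y\}$ is in general position. If $\pi_x(y)\in Q_x(\cX)$, then $D^2_{x,y}f(\cX)=0$.
\end{lemma}

\begin{proof}
The ray from $x$ through $y$ contains a point $p\in[\cX]$. Since $x$ and $y$ are extreme points of $K$, the point $p$ lies strictly between them. It follows that
\begin{equation}\label{eq:either}
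\ell(x)>0\quad\text{or}\quad \ell(y)>0
\end{equation}
for every affine function $\ell\not\equiv0$ which is non-negative on $\cX$. Indeed, otherwise $\ell$ vanishes at $x$, $y$ and $p$, and $p$ is a convex combination of zeros of $\ell$ in $\cX$. The hyperplane $\{\ell=0\}$ then contains an affinely dependent subset of $\cX\cup\{x,y\}$, contrary to general position.

We show that each $(k+1)$-subset $S$ of $\cX\cup\{x,y\}$ contributes zero to
\[
f(\cX\cup\{x,y\})-f(\cX\cup\{x\})-f(\cX\cup\{y\})+f(\cX).
\]
If $S$ contains $x$ and $y$, it is not exposed, by \eqref{eq:either}. If $S$ contains $x$ but not $y$, then by \eqref{eq:either} it is exposed in $\cX\cup\{x\}$ exactly when it is exposed in $\cX\cup\{x,y\}$. The same holds with $x$ and $y$ interchanged.

Finally, let $S\subset\cX$, and let $L$ be the convex set of affine functions exposing $S$ in $\cX$. By \eqref{eq:either}, $L$ is the union of the relatively open sets $L_x=\{\ell\in L:\ell(x)>0\}$ and $L_y=\{\ell\in L:\ell(y)>0\}$. As $L$ is connected, these sets intersect if both are non-empty. So the contribution of $S$ is
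\[
\one\{L_x\cap L_y\ne\emptyset\}-\one\{L_x\ne\emptyset\}-\one\{L_y\ne\emptyset\}+\one\{L\ne\emptyset\}=0 .\qedhere
\]
\end{proof}

Let $\cX\cup\{x\}\subset\bd K$ be in general position, with $x\notin\cX$. Deleting points one at a time, we obtain from the lemma that
\begin{equation}\label{eq:reduce}
D_xf(\cX)=D_xf(\cY)\qquad\text{if }\ \cY\subset\cX,\quad |\cY|\ge d+1,\quad Q_x(\cY)=Q_x(\cX).
\end{equation}
If $|\cX|\ge d+1$, there is such a set $\cY$ with at most $v_x(\cX)+d+1$ points. Since $j$ points span at most $j^d$ faces of dimension $k$, this gives
\begin{equation}\label{eq:cost}
|D_xf(\cX)|\le (v_x(\cX)+d+2)^d .
\end{equation}
For $|\cX|\le d$ this bound is trivial.

\section{Proof of the variance bounds}\label{sec:var}

Let $n\ge d+2$. We regard $f$ also as a symmetric function of $X=(X_1,\dots,X_n)$, and we take independent copies $X',X''$ of $X$. A \emph{recombination} is a vector $Y$ obtained by a deterministic choice of $Y_i\in\{X_i,X_i',X_i''\}$ for each $i$. Let $Y^i$ be $Y$ with its $i$th entry replaced by $X_i'$, and put
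\[
\Delta_if(Y)=f(Y)-f(Y^i),\qquad \Delta_{i,j}f(Y)=\Delta_if(Y)-\Delta_if(Y^j)\quad(i\ne j).
\]
Theorems~\ref{thm:var} and \ref{thm:CLT} rest on the following two propositions.

\begin{proposition}\label{pro:lower}
For all $n\ge d+2$ we have $\P(\Delta_1f(X)\ne0)\ge c$.
\end{proposition}

\begin{proposition}\label{pro:upper}
For all $n\ge d+2$, $p\ge1$, $i\in\{1,2\}$ and all recombinations $Y,Y',W$,
\begin{align}
\E|\Delta_if(W)|^p&\le C_p,\label{eq:d0}\\
\E\big[\one\{\Delta_{1,2}f(Y)\ne0\}\,|\Delta_if(W)|^p\big]&\le C_p\,n^{-1},\label{eq:d1}\\
\E\big[\one\{\Delta_{1,2}f(Y)\ne0,\ \Delta_{1,3}f(Y')\ne0\}\,|\Delta_if(W)|^p\big]&\le C_p\,n^{-2}.\label{eq:d2}
\end{align}
\end{proposition}

We first deduce the variance bounds and then prove Proposition~\ref{pro:lower}. Proposition~\ref{pro:upper} is proved in Section~\ref{sec:clt}, from the results of Section~\ref{sec:prelim} alone.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
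Let $F=f(X)-\E f(X)$ and $T_i=I-\E_i$, where $\E_i$ integrates out $X_i$. The $T_i$ are commuting orthogonal projections in $L^2(\mu^n)$. Put
\[
\alpha=\|T_1F\|^2=\tfrac12\,\E(\Delta_1f(X))^2,\qquad
\beta=\|T_1T_2F\|^2\le\E(\Delta_{1,2}f(X))^2,
\]
where the inequality holds because $T_1T_2F=\E[\Delta_{1,2}f(X)\mid X]$. As $f$ is integer-valued, Proposition~\ref{pro:lower} and \eqref{eq:d0} give $c\le\alpha\le C$. Applying \eqref{eq:d1} with $W=X$ and $W=X^2$ gives $\beta\le C/n$. By symmetry and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:reverse}
(n\alpha)^2=\Big\langle F,\sum_{i=1}^nT_iF\Big\rangle^2
\le\|F\|^2\,\Big\|\sum_{i=1}^nT_iF\Big\|^2
=\V f(X)\,\big(n\alpha+n(n-1)\beta\big).
\end{equation}
Hence $\V f(X)\ge cn$. The upper bound is the Efron--Stein inequality $\V f(X)\le n\alpha$, see \cite{ES}.
\end{proof}

For Proposition~\ref{pro:lower} we compare two kinds of vertex figures. By a \emph{bipyramid} we mean a full-dimensional polytope $[z_1,\dots,z_m,z_+,z_-]\subset\R^m$ in which the open segment between the apexes $z_+,z_-$ crosses the relative interior of the equator $[z_1,\dots,z_m]$. We call it \emph{flat} if
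\[
r(1+|z_i|^2)>R(1+|z_\pm|^2)\qquad\text{for all $i$ and both signs.}
\]
Small movements of the vertices preserve the property of being a flat bipyramid. So do dilations by a factor $\rho\ge1$, because $R\ge r$.

\begin{lemma}\label{lem:two}
Let $\cX\cup\{x\}\subset\bd K$ be in general position, with $x\notin\cX$ and $|\cX|\ge d+1$. Then
\[
D_xf(\cX)+\binom{d+1}{k+1}=
\begin{cases}
\varphi_2&\text{if $Q_x(\cX)$ is a simplex,}\\
\varphi_3&\text{if $Q_x(\cX)$ is a flat bipyramid.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:reduce} we may assume that $|\cX|=d+1$. The left-hand side is then $f(\cX\cup\{x\})$.

If $Q_x(\cX)$ is a simplex, one point $y\in\cX$ does not project to a vertex, and by general position it projects into the interior. The open segment from $x$ to $y$ therefore meets $\relint[\cX\setminus\{y\}]$. This is \eqref{eq:radon} with $\cA=\{x,y\}$.

In the second case let $y_i,y_\pm\in\cX$ project to $z_i,z_\pm$. Some ray from $x$ contains both a point $p\in\relint[y_1,\dots,y_m]$ and a point $q\in\relint[y_+,y_-]$. By \eqref{eq:z} and flatness,
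\[
h_x(y_i)\le\frac{2R}{1+|z_i|^2}<\frac{2r}{1+|z_\pm|^2}\le h_x(y_\pm).
\]
Thus $h_x(p)<h_x(q)$, and $p$ lies strictly between $x$ and $q$. This is \eqref{eq:radon} with $\cA=\{x,y_+,y_-\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Write $x=X_1$, $x'=X_1'$ and $\cX=\{X_2,\dots,X_n\}$, so that $\Delta_1f(X)=D_xf(\cX)-D_{x'}f(\cX)$. For points in general position, Lemma~\ref{lem:two} and \eqref{eq:gap} show that this is non-zero if
\begin{equation}\label{eq:event}
Q_x(\cX)\text{ is a simplex}\quad\text{and}\quad Q_{x'}(\cX)\text{ is a flat bipyramid.}
\end{equation}

\emph{Large $n$.} Fix a simplex and a flat bipyramid in $\R^m$, each containing $B(0,1)$ in its interior. For the latter, start from a large bipyramid whose equator and axis cross at the origin, and dilate the equator. Choose $\varepsilon>0$ so that these properties persist when every vertex moves by at most $\varepsilon$. We also require that, for each of the two polytopes, the balls $B(w,\varepsilon)$ around its vertices $w$ are disjoint from one another and from $B(0,1)$.

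By \eqref{eq:int} there is $\delta>0$ with $\P(|x-x'|\ge\delta)\ge\frac12$. Condition on such $x,x'$, and put $\rho=n^{1/m}$ and
\[
U=\{y\in\bd K:|\pi_x(y)|>\rho\},\qquad U'=\{y\in\bd K:|\pi_{x'}(y)|>\rho\}.
\]
By \eqref{eq:z}, $U\subset B(x,2R/\rho)$ and $U'\subset B(x',2R/\rho)$. Hence $\mu(U\cup U')\le C/n$, and $U\cap U'=\emptyset$ once $\rho>4R/\delta$. Pull the balls $B(\rho w,\rho\varepsilon)$ back to $\bd K$, by $\pi_x$ for the vertices $w$ of the simplex and by $\pi_{x'}$ for those of the bipyramid. This gives $2d+1$ disjoint subsets of $U\cup U'$. By Lemma~\ref{lem:density}, each has measure at least $c\rho^m\rho^{-2m}=c/n$.

Suppose that each of these sets contains one point of $\cX$, and that the other points avoid $U\cup U'$. Both projections send those other points into $B(0,\rho)$, so \eqref{eq:event} holds. For $n\ge n_0(K)$ this event has probability at least
\[
\frac{(n-1)!}{(n-2d-2)!}\Big(\frac cn\Big)^{2d+1}\Big(1-\frac Cn\Big)^{n},
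\]
which is bounded away from zero.

\emph{Small $n$.} For each of the finitely many remaining $n$ it suffices to find one configuration in general position satisfying \eqref{eq:event}, since $\Delta_1f$ is then non-zero on a neighborhood of it. All choices below are made from non-empty open sets, so general position can be arranged.

Take $x'\in\bd K$ and a set $\cY\subset\bd K$ of $d+1$ points such that $Q_{x'}(\cY)$ is a flat bipyramid. Fix $y\in\cY$, and choose $x\in\bd K$ so that the segment $[y,x]$ crosses $\relint[\cY\setminus\{y\}]$. Then $Q_x(\cY)$ is a simplex with $\pi_x(y)$ in its interior. So $\pi_x$ maps a neighborhood of $y$ in $\bd K$ into $Q_x(\cY)$. The homeomorphism $\pi_{x'}$ maps a non-empty open part of this neighborhood into $Q_{x'}(\cY)$. Adding $n-d-2$ points from that part to $\cY$ changes neither vertex figure and gives the required set $\cX$.
\end{proof}

\section{Proof of the central limit theorem}\label{sec:clt}

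Proposition~\ref{pro:upper} follows from two estimates in which the added points are deterministic.

\begin{lemma}\label{lem:add}
Let $n\ge0$ and $p\ge1$, and let $x,y\in\bd K$ be distinct. Then
\begin{align}
\P\big(D^2_{x,y}f(\cX_n\cup\cA)\ne0\big)&\le Ce^{-cn|x-y|^m}
&&\text{for }\cA\subset\bd K\setminus\{x,y\},\ |\cA|\le1,\label{eq:second}\\
\E|D_xf(\cX_n\cup\cA)|^p&\le C_p
&&\text{for }\cA\subset\bd K\setminus\{x\},\ |\cA|\le2.\label{eq:first}
\end{align}
\end{lemma}

\begin{proof}
Let $z=\pi_x(y)$. Each of the $2^m$ coordinate orthants with apex $z$ contains a cube of side $1+|z|$ with a corner at $z$. By Lemma~\ref{lem:density} and \eqref{eq:z}, it therefore contains $\pi_x(X_1)$ with probability at least $c(1+|z|)^{-m}\ge c|x-y|^m$. If $z\notin Q_x(\cX_n)$, then some closed half-space with $z$ on its boundary misses $\pi_x(\cX_n)$, and this half-space contains one of the orthants. Hence
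\begin{equation}\label{eq:miss}
\P\big(\pi_x(y)\notin Q_x(\cX_n)\big)\le 2^me^{-cn|x-y|^m}.
\end{equation}
Since $Q_x(\cX_n)\subset Q_x(\cX_n\cup\cA)$, Lemma~\ref{lem:local} gives \eqref{eq:second} for $n\ge d+1$. For $n\le d$ it holds after enlarging $C$.

For \eqref{eq:first}, note that $v_x(\cX_n\cup\cA)\le v+2$, where $v=v_x(\cX_n)$. By \eqref{eq:cost} it suffices to bound the factorial moments of $v$ of every order $q$. As $v\le n$, we may assume that $n\ge2q$. We argue as for Efron's identity \cite{Ef}. If $\pi_x(X_1),\dots,\pi_x(X_q)$ are vertices of $Q_x(\cX_n)$, then almost surely none of them lies in $Q_x(\{X_{q+1},\dots,X_n\})$. The probability of an intersection of $q$ events is at most the geometric mean of their probabilities. Conditioning on $X_1,\dots,X_q$ and using \eqref{eq:miss} and \eqref{eq:int}, we thus get
\[
\E\big[v(v-1)\cdots(v-q+1)\big]
\le 2^mn^q\Big(\int e^{-c(n-q)|x-y|^m/q}\,\mu(\dd y)\Big)^q\le C_q .\qedhere
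\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
Let $G_j=\{X_j,X_j',X_j''\}$, and let $\cG$ be the $\sigma$-field generated by the nine variables in $G_1,G_2,G_3$. These points are almost surely distinct. Given $\cG$, the last $n-3\ge n/2$ entries of any recombination are independent with law $\mu$.

Let $\cY$ be the set of entries of $W$ other than the $i$th. Then $\Delta_if(W)=D_{W_i}f(\cY)-D_{X_i'}f(\cY)$, so \eqref{eq:first} gives
\begin{equation}\label{eq:cond1}
\E\big[|\Delta_if(W)|^p\,\big|\,\cG\big]\le C_p .
\end{equation}
This proves \eqref{eq:d0}. Next let $j\in\{2,3\}$, and let $\cY$ be the set of entries of $Y$ other than the first and the $j$th. Then
\[
\Delta_{1,j}f(Y)=\big(D^2_{Y_1,Y_j}-D^2_{X_1',Y_j}-D^2_{Y_1,X_j'}+D^2_{X_1',X_j'}\big)f(\cY).
\]
If $\delta_j$ denotes the least distance between a point of $G_1$ and a point of $G_j$, then \eqref{eq:second} gives
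\begin{equation}\label{eq:cond2}
\P\big(\Delta_{1,j}f(Y)\ne0\,\big|\,\cG\big)\le Ce^{-cn\delta_j^m}.
\end{equation}
By \eqref{eq:cond1}, \eqref{eq:cond2} and the conditional H\"older inequality, the left-hand sides of \eqref{eq:d1} and \eqref{eq:d2} are at most
\[
C_p\,\E e^{-cn\delta_2^m}\qquad\text{and}\qquad C_p\,\E\big[e^{-cn\delta_2^m}e^{-cn\delta_3^m}\big],
\]
respectively. Given $G_1$, the distances $\delta_2$ and $\delta_3$ are independent. Summing \eqref{eq:int} over the nine pairs in $G_1\times G_j$ shows that $\E[e^{-cn\delta_j^m}\mid G_1]\le C/n$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
We use the following result of Lachi\`eze-Rey and Peccati. Let $f$ be any symmetric measurable function of $n$ independent, identically distributed variables in a Polish space, with $\sigma^2=\V f(X)\in(0,\infty)$. With suprema taken over all recombinations, put
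\begin{align*}
\gamma_1&=\sup_{Y,W}\E\big[\one\{\Delta_{1,2}f(Y)\ne0\}\,|\Delta_1f(W)|^4\big],\\
\gamma_2&=\sup_{Y,Y',W}\E\big[\one\{\Delta_{1,2}f(Y)\ne0,\ \Delta_{1,3}f(Y')\ne0\}\,|\Delta_2f(W)|^4\big].
\end{align*}
Then $d_K((f(X)-\E f(X))/\sigma,Z)$ is at most an absolute constant times
\begin{equation}\label{eq:LRP}
\frac{\sqrt n}{\sigma^2}\Big(\sqrt{n\gamma_1}+\sqrt{n^2\gamma_2}+\sqrt{\E|\Delta_1f(X)|^4}\Big)
+\frac{n}{\sigma^3}\sqrt{\E|\Delta_1f(X)|^6}.
\end{equation}
This is \cite[Theorem~5.1 and Remark~5.2]{LRP}, with the Cauchy--Schwarz inequality applied to the last two terms there.

In our case the four square roots involving $\gamma_1$, $\gamma_2$ and $\Delta_1f(X)$ are bounded by Proposition~\ref{pro:upper}, and $\sigma^2\ge cn$ by Theorem~\ref{thm:var}. So \eqref{eq:LRP} is at most $C/\sqrt n$.
\end{proof}

\section{The Poisson model}\label{sec:poisson}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
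The set $\cX_N$ is a Poisson process with intensity measure $t\mu$. We average Lemma~\ref{lem:add} over $N$, using $\E e^{-aN}=\exp(-t(1-e^{-a}))$ and the boundedness of $K$. For $|\cA|\le1$ this gives
\begin{equation}\label{eq:poi}
\E|D_xf(\cX_N\cup\cA)|^5\le C,\qquad
\psi(x,y):=\P\big(D^2_{x,y}f(\cX_N)\ne0\big)^{1/20}\le Ce^{-ct|x-y|^m}.
\end{equation}
Let $\sigma^2=\V f(\cX_N)$. By Theorem~\ref{thm:var},
\[
\sigma^2\ge\E\,\V[f(\cX_N)\mid N]\ge c\,\E[N\one\{N\ge d+2\}]\ge ct .
\]
The Poincar\'e inequality \cite[Theorem~18.7]{LPe} gives $\sigma^2\le t\int\E(D_xf(\cX_N))^2\,\mu(\dd x)\le Ct$.

Under the moment bound in \eqref{eq:poi}, a theorem of Last, Peccati and Schulte \cite[Theorem~6.1]{LPS}, in the form of \cite[Theorem~3.1]{LSY} with $p=1$, bounds the Kolmogorov distance in question by $C$ times
\[
\frac{t}{\sigma^2}\Big(\int\psi^2\,\dd\mu^2\Big)^{1/2}
+\frac{t^{3/2}}{\sigma^2}\Big(\int\Big(\int\psi(x,y)\,\mu(\dd y)\Big)^2\mu(\dd x)\Big)^{1/2}
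+\frac{\sqrt t}{\sigma^2}+\frac{t}{\sigma^3}+\frac{t^{5/4}+t^{3/2}}{\sigma^4}.
\]
We have $\psi^2\le\psi$, and $\int\psi(x,y)\,\mu(\dd y)\le C/t$ by \eqref{eq:poi} and \eqref{eq:int}. Hence every term is at most $C/\sqrt t$.
\end{proof}

\end{document}
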